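\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\fDP}{f_\mathrm{DP}}
\newcommand{\gDP}{g_\mathrm{DP}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\eps}{\varepsilon}

\title{The second-order term in the density of DP-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kostochka and Yancey, the sparsest large $k$-critical graphs have average degree tending to $k-\frac2{k-1}$. For DP $k$-critical graphs and large $k$, the best known lower bound is $k-1+\frac1{24}$. We prove that the least average degree of a DP $k$-critical graph that is not $k$-critical is
$$k-\frac{2+1/\lfloor\sqrt p\rfloor+o(1)}{k},$$
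where $p$ is the least prime factor of $k-1$. Consequently, the sparsest large DP $k$-critical graphs have average degree $k-\Theta(1/k)$, and $k-(2+o(1))/k$ when $k-1$ is prime. We also show that for every $k\ge4$ they are asymptotically sparser than all $k$-critical graphs.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are simple, and multigraphs are loopless. For disjoint vertex sets $X,Y$, we write $\|X\|$ for the number of edges inside $X$ and $\|X,Y\|$ for the number of edges between $X$ and $Y$. We put $[d]=\{1,\dots,d\}$ and $x^+=\max\{x,0\}$.

\subsection{Known results on proper coloring}

A graph is \emph{$k$-critical} if it is not $(k-1)$-colorable but all its proper subgraphs are. Let $f(n,k)$ be the least number of edges in such a graph on $n$ vertices. All degrees are at least $k-1$, and
$$g(k)=\liminf_{n\to\infty}\frac{2f(n,k)}n-(k-1)$$
measures the gain over this trivial bound. The study of $f(n,k)$ began with Dirac~\cite{Di}. Gallai~\cite{Ga} proved $g(k)\ge\frac{k-3}{k^2-3}$, and the problem of finding $g(k)$ was settled half a century later.

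\begin{thm}[Kostochka and Yancey~\cite{KY}]\label{KY}
For $k\ge4$, every $n$-vertex $k$-critical graph has at least $\left(\frac k2-\frac1{k-1}\right)(n-1)+1$ edges.
\end{thm}

Together with the Haj\'os construction, this gives $g(k)=1-\frac2{k-1}$.

\subsection{Known results on list coloring}

Replacing colorability by choosability defines \emph{list $k$-critical} graphs and the functions $f_\ell(n,k)$ and $g_\ell(k)$. Gallai's bound holds for $g_\ell$. It was improved by Kostochka and Stiebitz~\cite{KS}, Kierstead and Rabern~\cite{KR}, Cranston and Rabern~\cite{CR}, and Rabern~\cite{Ra}, who reached $g_\ell(k)\ge(2-o(1))/k$. The later improvements come from DP-coloring.

\subsection{Known results on DP-coloring and our results}

In DP-coloring, introduced by Dvo\v r\'ak and Postle~\cite{DP}, each edge carries a matching between the colors of its two ends, and matched colors may not be used together. A multigraph is \emph{DP $d$-colorable} if it can be colored from $[d]$ for every choice of the matchings. This notion defines \emph{DP $k$-critical} graphs and the functions $\fDP(n,k)$ and $\gDP(k)$.

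Gallai's bound extends to $\gDP$~\cite{BKP}. Bradshaw, Choi, Kostochka, and Xu~\cite{BCKX} proved $\gDP(k)\ge\lceil\frac{k^2-7}{2k-7}\rceil^{-1}$ for $k\ge5$. They asked for the asymptotics of $\fDP(n,k)/n$ and suggested that $\fDP(n,k)<f(n,k)$ for many $n$ and $k$. Their companion paper gives $\gDP(4)=\frac15$ (see \cite{BCKX2,Br}). Recently Bradshaw~\cite{Br} proved that $\gDP(k)$ and $g_\ell(k)$ are at least $\frac1{24}$ for $k\ge352$, and predicted that both tend to $1$.

A DP $k$-critical graph is either $k$-critical, in which case Theorem~\ref{KY} applies, or $(k-1)$-colorable. Our main result determines the least density in the second case up to an error of $o(1/k)$. The answer depends on the factorization of $k-1$. Put
$$c_k=2+\frac1{\lfloor\sqrt p\rfloor},\qquad\text{where $p$ is the least prime factor of $k-1$.}$$

\begin{thm}\label{main}
\begin{enumerate}[(a)]
\item For every $\eps>0$ and all sufficiently large $k$, every DP $k$-critical graph that is not $k$-critical has average degree greater than $k-(c_k+\eps)/k$.
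\item For every $k\ge4$, some DP $k$-critical graph that is not $k$-critical has average degree at most $k-c_k/k$.
\end{enumerate}
\end{thm}

In particular, $(k-1)$-colorability and DP $(k-1)$-colorability are equivalent for graphs of maximum average degree at most $k-(c_k+\eps)/k$. Our second result confirms the suggestion from~\cite{BCKX} for every $k$.

\begin{thm}\label{upper}
If $k\ge4$ and $r=\bigl\lceil2\sqrt{\lfloor k/2\rfloor}\,\bigr\rceil-2$, then $\gDP(k)\le\frac{r(k-3)}{r(k-1)+2}<g(k)$.
\end{thm}

Theorems \ref{KY}--\ref{upper} give the following.

\begin{cor}\label{cor}
As $k\to\infty$,
$$1-\frac{c_k+o(1)}k\le\gDP(k)<1-\frac2{k-1}.$$
Thus $\gDP(k)=1-\Theta(1/k)$. If the least prime factor of $k-1$ tends to infinity, for instance if $k-1$ is prime, then $\gDP(k)=1-(2+o(1))/k$.
\end{cor}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c||c|}\hline
\cite{BKP}&\cite{BCKX}&\cite{Br}&This paper&Upper bound\\\hline
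$(1+o(1))/k$&$(2+o(1))/k$&$1/24$&$1-(c_k+o(1))/k$&$1-2/(k-1)$\\\hline
\end{tabular}
\smallskip
\caption{Lower bounds on $\gDP(k)$ for large $k$, and an upper bound. Always $2<c_k\le3$.}
\end{table}

The same lower bound holds for $g_\ell(k)$; see Section~\ref{sec:list}.

\subsection{Outline of the proof and structure of the paper}

The proof of Theorem~\ref{main}(a) has four parts.
\begin{enumerate}
\item We use the potential method of~\cite{KY}. As in~\cite{BCKX}, we allow short lists and parallel edges. We pay for parallel edges with weights on the vertices, which record how many copies of a vertex would be needed to make the graph simple (Section~\ref{sec:setup}).
\item We show that, apart from sets of twins, a minimum counterexample has no very large clique in which three vertices have degree equal to their list size and the other degrees are not much larger (Section~\ref{sec:G}). The replacement of a clique by twins comes from~\cite{KY}. Large cliques of low vertices are also reduced in~\cite{BCKX,Br}.
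\item Discharging disposes of the twins and leaves a set $U$ in which all degrees are close to $k$ (Section~\ref{sec:dis}). Kelly and Postle~\cite{KP} also combine discharging with a random coloring to bound the density of critical graphs.
\item We color $U$ using a sparse--dense decomposition and the Local Lemma (Section~\ref{sec:U}). This scheme is due to Reed~\cite{Re}, and was adapted to DP-coloring by Dvo\v r\'ak, Kang, and Mik\v san\'ik~\cite{DKM}.
\end{enumerate}
The constructions are in Section~\ref{sec:con}.

\section{The setup}\label{sec:setup}

Fix $0<\eps\le\frac12$. Let the integer $B$ be large in terms of $\eps$, and let $d=k-1$ be large in terms of both. Implied constants may depend on $\eps$ and $B$. With $p$ the least prime factor of $d$, put
\begin{gather*}
\delta=\frac1{\lfloor\sqrt p\rfloor}+\eps,\qquad\tau=1+\frac\delta2,\qquad\gamma=1-\frac{2\tau}d,\qquad\mu=\frac{d+\gamma}2,\\
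D=B^2,\qquad\lambda=\frac{B^3}d,\qquad M=\lfloor\tau/\lambda\rfloor.
\end{gather*}

An \emph{instance} is a multigraph $G$ with the following data.
\begin{itemize}
\item Each vertex $v$ has a list $L(v)\subseteq[d]$ of size $h(v)$. Each edge carries a perfect matching between the copies of $[d]$ at its ends. Matched colors \emph{conflict}.
\item Each vertex has a positive integer \emph{weight} $s(v)$, and $\|v,w\|\le s(v)s(w)$ for all $v\neq w$.
\item There is a finite family of \emph{bans}. A ban has a nonempty \emph{scope} $Y\subseteq V(G)$ and an integer \emph{load} $\ell\ge d-3d/D$, and it forbids some colorings of $Y$. When all vertices of $Y$ but one are colored, it forbids at most $\ell$ colors at the last one.
\end{itemize}
A \emph{coloring} chooses colors from the lists, has no conflict, and obeys the bans. The induced instance $G[A]$ keeps the bans whose scope lies in $A$. An instance is \emph{critical} if it has no coloring but every proper induced instance has one. The notation $\chi(G)$ and the words \emph{proper coloring} refer to the underlying graph.

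Let $\nu(0)=0$, $\nu(1)=1$, and $\nu(i)=(i+\tau)/2$ for $i\ge2$. This function is increasing and concave, hence subadditive. Put
$$\pi(h)=\begin{cases}\nu(h)-\tau&\text{if }h\le M,\\ \max\{\pi(M),\,\mu-d+h\}&\text{if }h>M,\end{cases}\qquad\qquad\omega(v)=\frac\delta2\,(s(v)-1).$$
Then $0\le\pi(h+1)-\pi(h)\le1$, and $\pi(h)=\mu-d+h$ for $h\ge0.55d$. The \emph{cost} of a ban is $|Y|(\ell/2+3B)$. The \emph{potential} of $A\subseteq V(G)$ is
$$\rho(A)=\rho_G(A)=\sum_{v\in A}\bigl(\pi(h(v))-\omega(v)\bigr)-\|A\|-(\text{total cost of the bans of }G[A]).$$
It is submodular. A set is \emph{plain} if all its vertices have list $[d]$. A nonempty set $A$ is \emph{dense} if $\rho(A)\le-\tau$, or if $A$ is plain and $\rho(A)\le1-\tau$. We apply these words to an instance through its vertex set.

\begin{thm}\label{strong}
Every critical instance $G$ with $\chi(G)\le d$ is dense.
\end{thm}

This implies Theorem~\ref{main}(a). Indeed, a DP $k$-critical graph that is not $k$-critical has $\chi\le d$, and it underlies a plain critical instance with unit weights and no bans. Hence its average degree exceeds $2\mu=k-(c_k+\eps)/(k-1)\ge k-(c_k+2\eps)/k$.

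A coloring $\varphi$ of $G[R]$ leaves a \emph{residual instance} $G_\varphi$ on $V(G)\setminus R$. To form it, delete the colors that conflict with $\varphi$ and substitute $\varphi$ into the bans, keeping their loads.

\begin{lemma}\label{res}
If $A\cap R=\emptyset$, then $\rho(R\cup A)-\rho(R)\le\rho_{G_\varphi}(A)$. If $G_\varphi[A]$ is dense and differs from $G[A]$, then $\rho(R\cup A)-\rho(R)\le-\tau$.
\end{lemma}
\begin{proof}
An edge from $R$ to $A$ deletes at most one color, and a ban that loses part of its scope becomes cheaper by more than $1$. If $G_\varphi[A]$ is plain and differs from $G[A]$, then it contains such a ban.
\end{proof}

The \emph{degree} $\deg(v)$ is the number of edges at $v$ plus the loads of the bans containing $v$. The \emph{excess} is $\ex(v)=\deg(v)-h(v)$; it is nonnegative in a critical instance. A vertex is \emph{low} if its excess is $0$.

A \emph{bundle} is a set $T$ of at least $d+1-3d/D$ low vertices, none in a ban, such that every two are joined by exactly one edge and each vertex outside $T$ sends the same number of edges to all members of $T$. The union of two intersecting bundles is a bundle. So maximal bundles are disjoint, and a degree count shows that no edge joins two of them.

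\section{Properties of a minimum counterexample $G$}\label{sec:G}

Let $G$ be a counterexample to Theorem~\ref{strong} with the fewest vertices and, subject to this, with the most vertices in bundles.

\subsection{General observations}

\begin{lemma}\label{gap}
Let $F$ be a critical instance with at most $|V(G)|$ vertices. If $\emptyset\ne R\subsetneq V(F)$ and $\chi(F-R)\le d$, then $\rho_F(V(F))\le\rho_F(R)-\tau$. In particular, $G$ has no dense set.
\end{lemma}
\begin{proof}
Color $F[R]$. The residual instance has a critical induced instance, on a set $A$ say. It is dense by minimality, and it differs from $F[A]$, which is colorable. Apply Lemma~\ref{res} and repeat with $R\cup A$. For the last statement, take $F=G$.
\end{proof}

Most reductions take the following form. Let $R\subseteq W\subseteq V(G)$ with $|W|\le|V(G)|-2$, and let $\varphi$ be a coloring of $G[W]$. We impose \emph{new restrictions} on $W\setminus R$, each with a \emph{price}:
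\begin{enumerate}[(a)]
\item deleting a color from a list, at price $1$;
\item adding one new vertex $z$ with $h(z)<d$ and fewer than $d$ edges, at price $\omega(z)-\pi(h(z))$ plus $1$ per edge;
\item adding edges, at price $1$ each, and raising weights to permit them, at price $\delta/2$ per unit;
\item adding a ban, at the price of its cost.
\end{enumerate}

\begin{lemma}\label{ext}
Suppose that $\varphi|_R$ does not extend to $W$ (and $z$) under the new restrictions, and that $G[W\setminus R]$ with the new edges has $\chi\le d$. Then there is $R'$ with $R\subseteq R'\subseteq W$ such that $\varphi|_R$ already does not extend to $R'$ (and $z$), and $\rho(R')-\rho(R)\le\Pi$, where $\Pi$ is the price of the changes within $R'$ (and $z$). If only (a) and (b) are used, then $\rho(R')-\rho(R)\le\Pi-\tau$.
\end{lemma}
\begin{proof}
Take a critical induced instance of the restricted residual instance, and add its old vertices to $R$. It is dense by minimality. It contains a new restriction because of $\varphi$, so it is not plain if only (a) and (b) are used. Apply Lemma~\ref{res}.
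\end{proof}

When new edges raise the chromatic number, we use Theorem~\ref{KY} instead.

\begin{lemma}\label{ord}
Let $F$ be a $(d+1)$-critical graph with $V(F)\subseteq V(G)$, and let $R$ meet but not contain $V(F)$. Let $S\subseteq V(F)\setminus R$ with $|S|\le D+1$. Suppose that each edge of $F$ not in $G$ lies inside $R$ or joins $S$ to $R$, and that each vertex of $S$ is on at most $M$ such edges. Then $\rho(R\cup V(F))\le\rho(R)+|S|-1$. The bound drops by $1$ if $V(F)\setminus R$ is not plain.
\end{lemma}
\begin{proof}
Properly $d$-color $F[R\cap V(F)]$, contract each color class, and make the contracted vertices pairwise adjacent. The result has a $(d+1)$-critical subgraph, which consists of $i\ge1$ contracted vertices and a nonempty set $A\subseteq V(F)\setminus R$. Put $\mu_0=\frac{d+1}2-\frac1d\ge\mu$. By Theorem~\ref{KY}, at least $\mu_0|A|+1+(i-1)(\mu_0-i/2)$ of its edges meet $A$.

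If $i=1$, at most $|S\cap A|$ of these edges do not come from $G$. If $2\le i\le d$, at most $(D+1)M\le(d-3)/2\le(i-1)(\mu_0-i/2)$ do not. Hence $\rho(R\cup A)\le\rho(R)+|S\cap A|-1$, and the bound drops by $1$ if $A$ is not plain. Repeat with $R\cup A$ and $S\setminus A$.
\end{proof}

\subsection{Cliques and their signals}

A set $Z$ is a \emph{loose $q$-clique with root $u$} if
\begin{itemize}
\item $u$ is one of at least three low vertices of $Z$;
\item every two vertices of $Z$ are joined by at least $q\ge1$ edges, and by exactly $q$ if one of them is $u$;
\item every $w\in Z$ has $h(w)\ge0.55d$ and lies in no ban;
\item for every $w\in Z$ that is not low, at least $\ex(w)+2$ vertices of $Z$ have smaller excess.
\end{itemize}
Rename the colors so that for each $w\in Z-u$ one edge $uw$ carries the identity matching. The \emph{$Z$-signals} at $w\in Z$ are the edges from $w$ to $G-Z$ and the colors missing from $L(w)$. The latter are called \emph{tokens}. The \emph{end} of an edge signal is its vertex outside $Z$. A set \emph{covers} all tokens, and those edge signals whose ends it contains. There are $d-q(|Z|-1)$ signals at $u$, and at most $\ex(w)$ more at $w$. Under a coloring of $G-Z$, the \emph{value} of a signal is the color that it makes unavailable.

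\begin{lemma}\label{sig}
Under every coloring of $G-Z$ the following hold.
\begin{enumerate}[(a)]
\item The values at $u$ are distinct, and each of them is a value at every $w\in Z$.
\item The colors available at $u$ form a union of \emph{classes}. Here the classes are disjoint $q$-subsets of $[d]$ determined by the edges between $u$ and one other low vertex $u'$ of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Color at most one vertex of $Z-u$, or at most two if $q\ge2$. Then $u$ cannot have more available colors than edges to uncolored vertices. Otherwise we could finish in order of nonincreasing excess, with $u$ last, since every other $w$ has more than $\ex(w)$ edges to later vertices. So $u$ has exactly $q(|Z|-1)$ available colors, and each available color of $w$ conflicts with $q$ of them. This gives (a).

For $q=1$, the classes are all singletons. Let $q\ge2$, and let $u''$ be a third low vertex. Each of $u',u''$ has at least as many available colors as edges in $Z$, and by (a) at most as many as $u$. Hence $\|u',u''\|=q$, and each available color $c$ of $u$ conflicts with a set $N'(c)$ of $q$ available colors of $u'$ and a set $N''(c)$ of $q$ available colors of $u''$. By the first paragraph, every color of $N'(c)$ conflicts with every color of $N''(c)$. As $\|u',u''\|=q$, two sets $N'(c)$ that meet are equal. So the available colors of $u$ form a union of sides of $K_{q,q}$-components of the conflict graph between $u$ and $u'$. Take the sides at $u$ of all such components as the classes.
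\end{proof}

Let $K\subseteq K^+$ be loose $q$-cliques with the same root $u$, and put
$$t=|K|,\qquad m=d-q(|K^+|-1),\qquad m^*=d-q(t-1),\qquad G'=G-K^+.$$
Taking $u'\in K$, we get the same classes for both. \emph{Signal} will mean $K^+$-signal, and $j_w(R)$ is the number of signals at $w$ covered by $R$. If $K^+\setminus K\subseteq R\subseteq V(G)\setminus K$, then
\begin{equation}\label{acc}
\rho(R\cup K)\le\rho(R)+\sum_{w\in K}\Bigl(\frac{m^*+\gamma}2-\omega(w)-(m^*-m)-j_w(R)\Bigr).
\end{equation}
We will contradict Lemma~\ref{gap} by covering many signals with a set of small potential. Call the pair $(K,K^+)$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $q\le(1+2/\eps)^2$, and either $q=1$ or $q\nmid d$;
\item[(A2)] $m\le M$ and $m^*\le3d/D$;
\item[(A3)] $\ex(w)\le D$ and $\min\{\omega(w),m\}\le D$ for every $w\in K$;
\item[(A4)] some vertex of $K$ is in no bundle, and every maximal bundle meeting $K$ lies in $K$.
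\end{enumerate}

A set $J$ of edge signals at $w$ has \emph{yield} $i$ if every $R\subseteq V(G)\setminus K$ covering all signals at $u$ has a superset $R'\subseteq V(G)\setminus K$ covering $J$ such that $\rho(R')\le\rho(R)+|J|-i$, with the bound dropping by $1$ if $R'\setminus R$ is not plain. The empty set has yield $0$.

\subsection{Clones and links}

This subsection treats the cases in which the count has no room to spare. Assume that $q=1$, that at most one pair of $K$-signals at $u$ has a common end, and that either $(K,K^+)$ is admissible or $K=K^+$ has $d$ vertices.

From an uncolorable instance we extract a critical \emph{piece} as follows. If $\chi>d$, take a $(d+1)$-critical subgraph with lists $[d]$, identity matchings, unit weights and no bans; such a piece is \emph{ordinary}. Otherwise take a critical induced instance.

\emph{The clone.} Replace $K$ by a set $T$ of $t$ vertices of weight $1$, joined pairwise by single edges with identity matchings. Give each of them the list of $u$ and copies of the edges from $u$ to $G-K$. If $u$ has a double edge to a vertex of weight $1$, raise that weight to $2$; in this case $\omega(u)\ge\delta/2$. By Lemma~\ref{sig}(a), the new instance is uncolorable. Its piece $F_u$ is the \emph{clone}. It contains $T$ and all neighbors of $T$, as the vertices of $T$ are low.

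If $F_u$ is not ordinary, then it is dense. For an admissible pair this follows from the choice of $G$: by (A2) and (A3), no bundle outside $K$ has a neighbor in $K$, so by (A4) the replacement increases the number of vertices in bundles. For $t=d$, the only signal at $u$ must be a token, so $V(F_u)=T$ and its potential is $-\tau$.

\emph{Links.} Let $e$ be a signal at $u$, and let $w\in K-u$. If some signal $\sigma$ at $w$ has the same end as $e$, or if both are tokens, put $S_w=\{\sigma\}$. Otherwise require in $G'$ that $e$ differ in value from every signal at $w$. Each requirement is a new edge or the deletion of a color. If $e$ is an edge, raise the weight of its end by $s(w)$. By Lemma~\ref{sig}(a), the result is uncolorable. Its piece $F_w$ is a \emph{link of $e$}, and $S_w$ is the nonempty set of signals whose requirements lie in $F_w$. A link that is not ordinary is dense.

\begin{obs}\label{psi}
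Suppose that the clone is ordinary, and let $\psi$ be a proper $d$-coloring of $G$. Then some edge signal $e$ at $u$, with end $y$, and some $w\in K-u$ satisfy $\psi(y)=\psi(w)$. The link $F_w$ of $e$ exists and is not ordinary.
\end{obs}
\begin{proof}
As $\psi$ does not extend from $G-K$ to $T$, the neighbors of $u$ outside $K$ use at least $d+1-t$ colors. One of these colors occurs on $K$, and the neighbor $y$ using it is not in $K^+$. No neighbor of $w$ has color $\psi(y)$.
\end{proof}

\begin{lemma}\label{exact}
Let $\mathcal F$ consist of the clone alone (put $a=0$ and $S_w=\emptyset$), or of the clone and all links of one signal $e$ (put $a=1$). Suppose that for each $w\in K-u$ there is a set $J_w$ of yield $m-a$ that is disjoint from $S_w$. Then all members of $\mathcal F$ are ordinary.
\end{lemma}
\begin{proof}
Let $V_w=V(F_w)\setminus T$ for $F_w\in\mathcal F$, and put
$$\alpha_u=\tfrac t2(m^*-\gamma)-\tau+\omega(u),\qquad\alpha_w=|S_w|-1+\omega(w)\quad(w\ne u).$$
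The set $T$ and its edges contribute $-\frac t2(m^*-\gamma)$ to the potential of $F_u$. Undoing the modifications, we see that if $F_w$ is not ordinary, then $\rho(V_w)\le\alpha_w+1$, and $\rho(V_w)\le\alpha_w$ if moreover $F_w$ is not plain.

Let $a=1$. Every $V_w$ covers $e$, and if $R$ covers $e$, then
\begin{equation}\label{glue}
\rho(R\cup V_w)\le\rho(R)+\alpha_w.
\end{equation}
This is trivial if $V(F_w)\subseteq R$, and follows from Lemma~\ref{gap} if $R$ meets $V(F_w)$ in a nonempty proper subset. If they are disjoint, then $e$ is a token, so $F_w$ is neither ordinary nor plain. The bound drops by $1$ if $F_w$ is ordinary and $V_w\setminus R$ is not plain. For a link, the same argument bounds the increase in~\eqref{glue} by the number of newly covered signals at $w$.

Suppose that some piece is not ordinary. Start with such a piece, not plain if possible. Add the other pieces by~\eqref{glue}, and then cover the sets $J_w$. For the resulting set $R$ we have $j_u(R)=m$ and $j_w(R)\ge|S_w|+|J_w|$. Hence \eqref{acc} gives
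$$\rho(R\cup K)\le\tfrac t2(m^*-\gamma)-\tau+\theta+\tfrac t2(m^*+\gamma)-tm^*=\theta-\tau,$$
where $\theta=1$ if the first piece is plain and $\theta=0$ otherwise.

If $\theta=1$, then all pieces are plain, so $u$ has no token and no $S_w$ contains one. A token in $K$ is then an additional covered signal, and a vertex of $R$ with $h<d$ makes one of our bounds drop by $1$. So $R\cup K$ is dense in all cases, contrary to Lemma~\ref{gap}.
\end{proof}

\begin{cor}\label{Kd}
$G$ has no loose $1$-clique with $d$ vertices.
\end{cor}
\begin{proof}
Here $m=1$. Lemma~\ref{exact} with $a=1$ and $J_w=\emptyset$ contradicts Observation~\ref{psi}.
\end{proof}

\subsection{Admissible pairs}

\begin{lemma}\label{adm}
$G$ has no admissible pair.
\end{lemma}
\begin{proof}
Suppose that $(K,K^+)$ is admissible. The function $\Lambda(j)=j-\nu(j)$ is nonnegative and nondecreasing, and $j/2-1\le\Lambda(j)\le j/2$. Choose $R_0\subseteq V(G')$ minimizing
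$$\Psi(R)=\rho(R)-9D\,j_u(R)-\sum_{w\in K-u}\Lambda(j_w(R)).$$
Then $\Psi(R_0)\le\Psi(\emptyset)\le0$, and $\rho(R)\ge\rho(R_0)$ whenever $R_0\subseteq R\subseteq V(G')$. Put $a=j_u(R_0)$. Fix a coloring $\varphi$ of $G-K$, and let $X$ be the set of values of the $a$ covered signals at $u$.

For $w\in K-u$, a set $R$ \emph{shows $X$ at $w$} if each color of $X$ is the value under $\varphi$ of a signal at $w$ covered by $R$. The set $R$ is \emph{$w$-close} if $R_0\subseteq R\subseteq V(G')$ and
$$\rho(R)-\rho(R_0)\le\tfrac12\bigl(j_w(R)-j_w(R_0)\bigr)+2\bigl(j_w(R)-a\bigr)^++2D+3D\bigl(j_u(R)-a\bigr).$$
Let $s'(w)$ be the smaller of $s(w)$ and the number of signals at $w$. By (A3), $\frac\delta2s'(w)\le2D$.

\smallskip
{\bf Claim 1.} \emph{If $R$ is $w$-close, then $j_u(R)=a$.}

Take a maximal $w$-close set $R$ with $i=j_u(R)-a\ge1$. Suppose that $j_w(R)>j_u(R)+D$. For each covered value at $u$, set aside one covered signal at $w$ with that value, if there is one. Let $S$ consist of $D+1$ other covered signals at $w$, and forbid their values on all uncovered signals at $u$. In an extension of $\varphi|_R$ obeying this, all $m$ values at $u$ would occur on the at most $m-1$ signals at $w$ outside $S$. So Lemma~\ref{ext} applies, at price at most $D+1$ per newly covered signal at $u$. It gives a larger $w$-close set, which is impossible. Therefore $j_w(R)\le a+i+D$, and
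$$\Psi(R)-\Psi(R_0)\le1+2(i+D)+2D+3Di-9Di<0,$$
a contradiction.

\smallskip
{\bf Claim 2.} \emph{If $R$ is $w$-close and shows $X$ at $w$, then some set of signals at $w$ not covered by $R$ has yield $m-a$.}

We may assume that $m>a$. Call a nonempty set $S'$ of signals at $w$ not covered by $R$ \emph{tied} if it has the following property. Every subset of $V(G)\setminus K$ that covers all signals at $u$ and misses $i\ge1$ signals of $S'$ can be enlarged within $V(G)\setminus K$ to cover $S'$, with the potential rising by at most $i-1$, and by at most $i-2$ if the added set is not plain.

Let $I$ be a set of fewer than $m-a$ uncovered signals at $w$. We find a tied set disjoint from $I$. Set aside $a$ covered signals showing $X$, and $m-a-1$ further signals including $I$. The remaining set $S$ has at most $D+1$ members. Require each member of $S$ to differ in value from each uncovered signal at $u$, raising the weights at the ends of the latter. As in Claim 1, no extension of $\varphi|_R$ satisfies this.

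If two of the compared signals have a common end, the one in $S$ forms a tied set. Otherwise, if the new edges kept $\chi(G'-R)\le d$, then Lemma~\ref{ext} would cover new signals at $u$ at price at most $\tau(D+1)\le3D$ each, contrary to Claim 1. So the new edges create a $(d+1)$-critical graph $F$. By Lemma~\ref{ord}, the members of $S$ with ends in $F$ form a tied set.

Thus a minimal set meeting all tied sets has distinct members $\sigma_1,\dots,\sigma_{m-a}$. By minimality, there are tied sets $S'_1,\dots,S'_{m-a}$ with $\sigma_i\in S'_j$ exactly when $i=j$. Cover these sets in turn. Step $i$ raises the potential by at most $|S'_i\setminus\bigcup_{j<i}S'_j|-1$, a nonnegative number. So their union has yield $m-a$, proving Claim 2.

\smallskip
We next construct, for each $w\in K-u$, a $w$-close set $R_w$ showing $X$ at $w$. Let $X_w$ be the set of colors of $X$ that are not values of signals at $w$ covered by $R_0$, and let $i=|X_w|\ge a-j_w(R_0)$. If $i=0$, put $R_w=R_0$. If $i=1$, forbid this color as the value of an uncovered signal at $w$. If $i\ge2$, add a vertex with list $X_w$, weight $s'(w)$, and copies of the uncovered signals at $w$. Lemmas~\ref{sig} and~\ref{ext} give a set $R_w$ showing $X$ at $w$ with
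$$\rho(R_w)-\rho(R_0)\le j_w(R_w)-j_w(R_0)-\nu(i)+\omega'(w),$$
where $\omega'(w)\le\min\{\omega(w),2D\}$, and $\omega'(w)=0$ if $a\le1$. As $\nu(i)\ge i/2$, this set is $w$-close.

Let $R_1=\bigcup_wR_w$. By Claim 1, $j_u(R_1)=a$. By the submodularity of $\rho$, the choice of $R_0$, and the subadditivity of $\nu$,
\begin{equation}\label{R1}
\rho(R_1)\le9Da+\sum_{w\in K-u}\bigl(j_w(R_w)-\nu(a)+\omega'(w)\bigr).
\end{equation}

For $P\subseteq V(G)\setminus K$, let $j^*(P)$ be the number of $K$-signals at $u$ covered by $P$. Call $P$ \emph{closed} if, under every coloring of $G-K$, the complement of the set of their values is a union of classes. If this fails for some coloring, then by Lemma~\ref{sig}(b) one particular color is the value of an uncovered signal in every coloring that agrees with it on $P$. Forbidding this color, we get from Lemma~\ref{ext} a superset of $P$ with larger $j^*$ and smaller $\rho-j^*$. The same argument for $K^+$ shows that $R_0$ is closed, since it minimizes $\Psi$. Hence $R_1$ is closed and $q\mid d-a$. By (A1), $a\ge1$ if $q\ge2$.

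Put $P_0=R_1$. As long as $P_{i-1}$ misses some $K$-signal $e_i$ at $u$, with end $y_i$, let $P_i$ minimize $\rho-j^*$ over the subsets of $V(G)\setminus K$ containing $P_{i-1}+y_i$. Say this stops after $r$ steps. All $P_i$ are closed. So in every coloring of $G-K$ extending $\varphi|_{R_1}$, the values of $e_1,\dots,e_r$ lie in distinct classes disjoint from $X$. Also $r\le r_0:=(m^*-a)/q$.

\smallskip
{\bf Case 1:} $q\ge2$, or $a\ge2$, or $r\le r_0-2$.
If $r\ge1$, forbid the property just stated by a ban with scope $\{y_1,\dots,y_r\}$ and load $\ell=d-a-q(r-1)$. By Lemma~\ref{ext}, we can enlarge $R_1$ to contain all $y_i$, raising the potential by at most $r(\ell/2+3B)$. As a function of $r$, the quantity $r\ell/2$ has slope at least $0.49d$ on $[0,r_0]$, and it equals $t(m^*-a)/2$ at $r_0$.

Now add $P_1,\dots,P_r$ in turn to the current set $R$. Step $i$ raises the potential by at most
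$$\rho(P_i)-\rho(R\cap P_i)\le j^*(P_i)-j^*(P_{i-1}),$$
so these steps cost at most $m^*$ in total. Finally cover the sets given by Claim 2 for the sets $R_w$. As $9DM+(3B+1)m^*\le30d/B$, inequalities \eqref{acc} and \eqref{R1} give
$$\rho(R\cup K)\le\frac{30d}B-0.49d\,(r_0-r)+t\Bigl(\frac{a+1}2-\nu(a)\Bigr)-\sum_{w\in K-u}\bigl(\omega(w)-\omega'(w)\bigr).$$
If $a\ge2$, the third term is $-\delta t/4$. If $a=1$ and $q\ge2$, the third term is $0$; at most one vertex of $K$ has weight $1$, so the last sum is at least $\delta(t-2)/2$. If $r\le r_0-2$, the second and third terms total at most $-0.4d$. Since $t\ge0.99d/q$ and $B$ is large, $R\cup K$ is dense, a contradiction.

\smallskip
{\bf Case 2:} $q=1$, $a\le1$, and $r\ge m^*-a-1$.
At most one pair of $K$-signals at $u$ has a common end, so the previous subsection applies. If $a=1$, let $e$ be the covered signal at $u$, and enlarge each $R_w$ by the vertices of the link $F_w$ of $e$, if it exists. By the remark after~\eqref{glue}, we still have $\rho(R_w)-\rho(R_0)\le j_w(R_w)-j_w(R_0)$, so $R_w$ remains $w$-close. It now covers $S_w$. By Claim 2 and Lemma~\ref{exact}, the clone is ordinary, and if $a=1$ then so are the links of $e$.

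Observation~\ref{psi} therefore gives a signal $e'$ not covered by $R_0$, and a vertex $w$. Require $e'$ to differ in value from all signals at $w$, raising the weight of its end by $s'(w)$. The coloring $\psi$ remains proper. Lemma~\ref{ext} gives $R'$ covering $e'$ with $\rho(R')-\rho(R_0)\le j_w(R')+2D$. As $a\le1$ and $j_u(R')>a$, this set is $w$-close, contrary to Claim 1.
\end{proof}

\section{Discharging}\label{sec:dis}

Give each vertex the charge
$$\ch(v)=\deg(v)-2\pi(h(v))+2\omega(v)+6B\cdot(\text{number of bans containing }v).$$
The total charge is $-2\rho(V(G))$. It is less than $2\tau$, and less than $\delta$ if $G$ is plain. No list is empty, by Lemma~\ref{gap}. Call $v$ \emph{short} if $h(v)<0.55d$. The definition of $\pi$ gives the following.
\begin{itemize}
\item If $v$ is short, then $\ch(v)\ge\ex(v)+\max\{\tau,\lambda h(v)\}\ge\lambda\deg(v)$.
\item If $v$ is in a ban, then $v$ has at most $\ex(v)+3d/D$ edges and $\ch(v)\ge\ex(v)+6B-1$.
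\item Otherwise $\ch(v)=\xi(v)-\gamma$, where $\xi(v)=\ex(v)+d-h(v)+2\omega(v)$.
\end{itemize}
Let $A$ consist of the short vertices, the vertices in bans, and the bundles together with their neighbors.

\begin{lemma}\label{A}
$A\ne V(G)$ and $\ch(A)\ge\lambda\|A,V(G)\setminus A\|$.
\end{lemma}
\begin{proof}
A neighbor $y$ of a maximal bundle $T$ is \emph{small} if $\ch(y)\le0.4d$, \emph{large} if $\ch(y)>0.6d$, and \emph{medium} otherwise. If $y$ is short, lies in a ban, or is joined to two maximal bundles or by parallel edges to one, then $y$ is large. We use two rules.
\begin{enumerate}
\item A medium neighbor sends $0.39d$ to its bundle.
\item A large neighbor $y$ sends $i(|T|-\mu)$ to each maximal bundle $T$, where $i=\|y,T\|/|T|$.
\end{enumerate}

Let $z$ be the number of edges from a medium or large $y$ to vertices in no bundle. If the numbers $i$ at $y$ sum to at least $2$, then $y$ keeps charge at least $z$, plus $2$ if $h(y)<d$, plus $6B$ if it is in a ban. Otherwise it keeps at least $\max\{0.01d,z-\mu\}\ge\lambda z+2\tau$.

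Fix a maximal bundle $T$ and put $t=|T|$. Two nonadjacent neighbors $x,y$ of $T$ that are not large satisfy
\begin{equation}\label{xy}
\ex(x)+\ex(y)\ge2t-d\ge0.98d.
\end{equation}
Otherwise, after coloring $G-T-x-y$, we could make $x$ and $y$ block the same color at a vertex of $T$, and color that vertex last. So if $Q$ is the set of small neighbors, then $T\cup Q$ is a loose $1$-clique with root in $T$. Its root has $m=d+1-|T\cup Q|$ signals, and $m\ge2$ by $\chi(G)\le d$ and Corollary~\ref{Kd}.

A vertex $y\in Q$ has at most $\ex(y)+m$ edges leaving $T\cup Q$. After reserving $\lambda$ for each of them, it has at least $0.9\ch(y)-1-\lambda m$ left. The terms $1+\lambda m$ total at most $0.01d$ over $Q$. The charge of $T$ is at least $-\gamma t$, plus $t$ for each token at the root, plus $0.39d$ for each edge signal at the root. We estimate the total unreserved charge of $T\cup Q$.

If $m\ge3$ or there is a token, it is at least $0.1d$. So let $m=2$, with two edge signals. If the end $x$ of one of them is medium, then by Corollary~\ref{Kd} it has a non-neighbor $y\in Q$. By~\eqref{xy}, $\ch(y)\ge0.37d$, and the total is again at least $0.1d$. Otherwise $T$ has charge at least
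$$2(t-\mu)-\gamma t=\delta-(2-\gamma)|Q|.$$
Every $y\in Q$ has $\ex(y)>D$, since otherwise $(T+y,T\cup Q)$ is admissible. So the total is at least $\delta$, and at least $2\tau$ if $Q\ne\emptyset$. Together with the bounds for short vertices and vertices in bans, this proves the inequality.

Suppose that $A=V(G)$. Every group $T\cup Q$ and every other vertex has nonnegative final charge, so none has $2\tau$ or more. In particular there are no bans, so $G$ is connected and has at least two vertices. If there is no bundle, two short vertices give a total of at least $2\tau$. So there is a bundle, the total is at least $\delta$, and $G$ is not plain. The bundles are plain, and at each of their neighbors the numbers $i$ sum to at least $2$. Either one of these neighbors has $h<d$ and keeps at least $2$, or one of them is adjacent to a short vertex and together they keep at least $1+\tau$. The total is at least $\delta+2=2\tau$, a contradiction.
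\end{proof}

Put $\Phi(U)=\ch(U)+\lambda\|U,V(G)\setminus U\|$. By Lemma~\ref{A}, $\Phi(V(G)\setminus A)<2\tau$. Fix a minimal nonempty $U\subseteq V(G)\setminus A$ with $\Phi(U)<2\tau$. For $Z\subseteq U$, write $b(Z)=\|Z,V(G)\setminus U\|$ and $\partial(Z)=\|Z,U\setminus Z\|$. Comparing $\Phi(U)$ with $\Phi(U\setminus Z)$ gives
\begin{equation}\label{exp}
\ch(Z)+\lambda b(Z)<\begin{cases}\lambda\,\partial(Z)&\text{if }\emptyset\ne Z\subsetneq U,\\2\tau&\text{if }Z=U.\end{cases}
\end{equation}
As $B$ is large, $|U|\ge2$. Applying \eqref{exp} to single vertices, we get $\xi(v)\le C:=2B^3$ and $b(v)\le0.505d$ for $v\in U$. Hence degrees and list sizes in $U$ are $d+O(1)$, and multiplicities in $G[U]$ are $O(1)$.

\section{Coloring the set $U$}\label{sec:U}

We finish the proof of Theorem~\ref{strong} by coloring $G$. Under a partial coloring, the \emph{gain} of an uncolored vertex $v$ is its number of edges to colored vertices minus the number of colors of its list that they block. Gains obtained from disjoint sets of edges add up. The vertex $v$ has an available color if its gain plus its number of edges to uncolored vertices exceeds $\ex(v)$.

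Write $\deg_Z(v)=\|v,Z-v\|$. Fix a coloring of $G-U$, and shrink the residual lists to lists $L_U(v)$ of size exactly $\deg_U(v)-\ex(v)\ge0.49d$. Two neighbors $x,y\in U$ of $v\in U$ form a \emph{good pair} for $v$ if, after any $d^{0.96}$ or fewer colors are deleted from each of $L_U(x)$ and $L_U(y)$, they can be colored so that $v$ has positive gain with respect to $L_U(v)$. The vertex $v$ is \emph{sparse} if it has at least $d^{0.9}$ disjoint good pairs.

\subsection{Cores}

For $x\in U$, let $\mathbf m_x=(\|x,y\|)_{y\in U}$, with entry $0$ at $x$. A \emph{core} is a nonempty set $Z\subseteq U$ such that, for some integer $q\ge1$, every $x\in Z$ satisfies $|\mathbf m_x-q\mathbf 1_Z|_1\le d^{0.985}$. Necessarily $q=O(1)$ and $|Z|=\Theta(d)$.

\begin{lemma}\label{core}
The neighborhood of every vertex $v\in U$ that is not sparse contains a core.
\end{lemma}
\begin{proof}
Let $X$ be the set of neighbors of $v$ in $U$ outside a maximal family of disjoint good pairs. An \emph{item} is a triple $i=(x,\alpha,c)$ with $x\in X$ such that $\alpha\in L_U(x)$ conflicts with $c\in L_U(v)$. Let $Q_c$ be the set of items with last entry $c$. For $i=(x,\alpha,c)$, let $g_i$ be the number of items $(y,\beta,c)$ such that $\beta$ at $y$ does not conflict with $\alpha$ at $x$, including those with $y=x$. The other items of $Q_c$ number $\deg_U(x)-f_i$ for some $f_i\ge0$.

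No pair in $X$ is good. Hence $\sum_ig_i=O(d^{2.96})$, and for each $x\in X$ all but at most $d^{0.96}$ colors of $L_U(x)$ lie in $\|x,v\|$ items each. By the convexity of $1/z$,
$$\deg_U(v)\ge\sum_i\frac1{|Q_c|}\ge\sum_i\Bigl(\frac1{\deg_U(x)}+\frac{f_i-g_i}{\deg_U(x)^2}\Bigr)\ge\deg_U(v)-O(d^{0.96})+\sum_i\frac{f_i}{\deg_U(x)^2}.$$
So $\sum_if_i=O(d^{2.96})$. There are $\Theta(d^2)$ items, so for some $c$ the average of $f_i+g_i$ over $Q_c$ is $O(d^{0.96})$.

Let $n_y$ be the number of items of $Q_c$ at $y$, and let $\mathbf n=(n_y)_{y\in U}$. For $i=(x,\alpha,c)$ we have $|\mathbf m_x-\mathbf n|_1\le f_i+g_i$. Thus $\mathbf n$ has support of size $\Theta(d)$, and all but $O(d^{0.98})$ vertices $x$ of the support satisfy $|\mathbf m_x-\mathbf n|_1\le d^{0.98}$. If two of these vertices have $n_x\ne n_y$, then $\|x,y\|$ differs from $n_x$ or from $n_y$, so there are $O(d^{1.98})$ such pairs. Hence all but $O(d^{0.98})$ of these vertices have the same value $q$ of $n_x$, and they form a core.
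\end{proof}

\begin{obs}\label{mult}
Let $u\in Z\subseteq U$ be low, with $\deg_Z(u)=\Omega(d)$. Let $w,w'\in Z$ be distinct neighbors of $u$ with at least $\deg_Z(u)-o(d)$ edges in $Z$ each. Suppose that $Z-w-w'$ can be ordered, with $u$ last, so that every other vertex $x$ has more than $\ex(x)$ edges to later vertices. Then $\|w,w'\|\ge\|u,w\|$.
\end{obs}
\begin{proof}
Color $G-Z$. No coloring of $w$ and $w'$ gives $u$ positive gain. So $u$ has $\deg_Z(u)$ available colors, and each available color of $w$ blocks $\|u,w\|$ of them. Along a fixed edge $w'u$, the available colors of $w'$ block all but $o(d)$ of them. Some available color $\alpha$ of $w$ blocks only colors of this last kind. The $\|u,w\|$ corresponding colors of $w'$ must all conflict with $\alpha$.
\end{proof}

Call $v\in U$ \emph{poor} if it is low and $\omega(v)\le1$, and \emph{typical} if $\ex(v)=1$, $h(v)=d$ and $s(v)=1$. A typical vertex has $\xi=1$, and a vertex that is neither poor nor typical has $\xi\ge1+\eps$. The next lemma is the only place where the prime $p$ is used.

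\begin{lemma}\label{simple}
Every core $Z$ has $q=1$ and $|Z|=d+O(d^{0.985})$, and all but $O(d^{0.985})$ of its vertices are typical.
\end{lemma}
\begin{proof}
By~\eqref{exp},
\begin{equation}\label{avg}
\sum_{v\in Z}\bigl(\xi(v)+\lambda b(v)\bigr)\le|Z|+O(d^{0.985}).
\end{equation}
Suppose that $Z$ has at least $3d^{0.985}$ poor vertices. After any two vertices are deleted, the poor vertices induce a connected graph, and every vertex has more than $C$ poor neighbors. So the ordering required in Observation~\ref{mult} exists for every poor $u$. Any $w,w'\in Z$ are both joined by $q$ edges to some poor $u$, so $\|w,w'\|\ge q$. If $u$ is poor and $\|u,w\|>q$, then $\|w,w'\|>q$ for all $w'\in Z-w$, which is impossible. Hence $Z$ is a loose $q$-clique.

All vertices of $Z$ but at most one have weight at least $\sqrt q$, so \eqref{avg} gives $q\le(1+2/\eps)^2$. If $q\ge2$ divides $d$, then $q\ge p$, and these vertices have $\xi\ge\delta\lfloor\sqrt p\rfloor\ge1+\eps$, contrary to~\eqref{avg}. With $m=d-q(|Z|-1)$, we have $b(v)=m+O(d^{0.985})$ on $Z$. So $\lambda m\le1+o(1)$, and $m\le M$. Let $K$ be the set of vertices of $Z$ with $\ex\le D$ and $\omega\le D$. By~\eqref{avg}, $q|Z\setminus K|\le2d/D$. Thus $(K,Z)$ is admissible, contrary to Lemma~\ref{adm}.

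So $Z$ has $O(d^{0.985})$ poor vertices. By~\eqref{avg}, all but $O(d^{0.985})$ of its vertices are typical, and $b(Z)=O(d^{1.985})$. Two typical vertices are joined by at most one edge, so $q=1$. The estimate for $|Z|$ follows.
\end{proof}

Take a maximal family of disjoint cores. For each core $Z$ in it, the vertices of $U$ with at most $d^{0.99}$ non-neighbors in $Z$ form a \emph{cluster} $H$. Clusters are disjoint, $Z\subseteq H$, and $|H\setminus Z|=O(d^{0.985})$. Each vertex of $H$ has $d-O(d^{0.99})$ neighbors in $H$. So it is on $O(d^{0.99})$ edges that leave $H$ or are parallel to other edges. Put $\out(v)=\|v,U\setminus H\|$ for $v\in H$.

\begin{obs}\label{finish}
Suppose that $o(d)$ vertices of a cluster $H$ are colored, and that two adjacent uncolored typical vertices $v_1,v_2\in H$ have gains at least $2$ and $1$, respectively. Then the coloring extends to $H$, however the other vertices are colored.
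\end{obs}
\begin{proof}
Color greedily, ending with the typical common neighbors of $v_1$ and $v_2$, then $v_2$, then $v_1$.
\end{proof}

After $G-H$ is colored, every vertex of $H$ has $d-o(d)$ available colors. So the ends of a non-edge of $H$ can be made to block the same color at a common neighbor. By Observation~\ref{finish}, $H$ has no three disjoint non-edges. Deleting the ends of a maximal family of disjoint non-edges leaves a clique $K_H$ with $|H\setminus K_H|\le4$. If $H$ is not a clique, call one of these non-edges its \emph{special pair}.

The clique $K_H$ has at most two poor vertices. Indeed, suppose that it has three, and let $u$ be one of them. Observation~\ref{mult}, applied with all typical $w'$, shows that $\|u,w\|=1$ for every $w\in K_H-u$. So $K_H$ is a loose $1$-clique, and its poor and typical vertices form an admissible pair with it.

Thus $H$ has at most six poor vertices. By~\eqref{exp},
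\begin{equation}\label{atyp}
H\text{ has }O(1+\partial(H)/d)\text{ atypical vertices,\quad and\quad}b(H)\le\partial(H)+10/\lambda.
\end{equation}
Call a typical vertex $v\in K_H$ \emph{useful} if $\out(v)\ge2$, or if $\out(v)=1$ and $H$ has a special pair whose vertices are both adjacent to $v$. Let $W_H$ be the sum of $\out(v)$ over the useful vertices.

\begin{lemma}\label{useful}
$W_H\ge\eta d$, where $\eta=\eps/(2B^3)$.
\end{lemma}
\begin{proof}
Suppose not. By~\eqref{atyp}, $\partial(H)\le W_H+|H|+O(d^{0.99})(1+\partial(H)/d)$. So $\partial(H)=O(d)$, and $H$ has $O(1)$ atypical vertices. Let $I$ be the set of typical vertices of $K_H$ that are not useful, lie on no parallel edges within $H$, and are adjacent to both vertices of the special pair if there is one. Then $|I|\ge0.9d$ and
$$\partial(H)\le\eta d+o(d)+\sum_{v\in I}\out(v).$$

Suppose that $H$ is a clique. Then $|H|\le d$, so each $v\in I$ has $\out(v)+b(v)\ge2$, and hence $b(v)\ge1\ge\out(v)$. Thus $\lambda(\partial(H)-b(H))\le\eps/2+o(1)$ and $\lambda b(H)>2\tau$. But $\ch(H)\ge(1-\gamma)|H|-2=\delta-o(1)$, contrary to~\eqref{exp}.

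So $H$ is not a clique, and $\out(v)=0$ on $I$. By~\eqref{atyp}, some $v\in I$ also has $b(v)=0$, whence $|H|\ge d+2$. As $\chi(G)\le d$, there is a set $Y\subseteq H$ consisting of two disjoint non-edges or of three pairwise nonadjacent vertices. Discard from $I$ the $o(d)$ vertices that are not adjacent to all of $Y$, and color $G-H$. Coloring $Y$ can give gain $2$ to any chosen vertex of $I$. We find the further gain required by Observation~\ref{finish}.

Following the matchings around a triangle permutes the colors of its first vertex. Call the number of moved colors the \emph{twist} of the triangle. If a color $\alpha$ of $x$ is moved by the triangle $xwv$, then the color of $w$ that blocks the same color at $v$ as $\alpha$ does not conflict with $\alpha$. So a triangle in $I$ with twist at least $d/10^4$ would supply the further gain. Hence there is none.

If for some $v_1,v_2\in I$ all triangles $xv_1v_2$ with $x\in Y$ had twist at most $d/10$, then coloring $Y$ with unmoved colors could give gain $2$ to both $v_1$ and $v_2$. So among $80$ disjoint pairs in $I$, some $20$ form triangles of twist more than $d/10$ with the same $x\in Y$. Two of these triangles, $xw_1v_1$ and $xw_2v_2$, move at least $d/190$ common colors $\alpha$ of $x$.

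Let $\beta_i$ be the color of $w_i$ that blocks the same color at $v_i$ as $\alpha$. Choose $\alpha$ so that $\alpha,\beta_1,\beta_2$ are available and $\beta_2$ is not moved by the triangle $w_2w_1v_2$. Color $x$ with $\alpha$ and $w_1$ with $\beta_1$. If $\beta_2$ does not conflict with $\beta_1$, use it on $w_2$. If it does, then $\beta_1$ already blocks the same color at $v_2$ as $\alpha$. Now $v_1$ and $v_2$ have positive gain, and a non-edge of $Y-x$ gives a second gain to $v_1$. So $G$ is colorable, a contradiction.
\end{proof}

\subsection{The random choices}

Call a cluster $H$ \emph{needy} if $K_H$ has fewer than $d^{0.9}$ sparse vertices. A neighbor $y\in U\setminus H$ of $v\in K_H$ has at least $d^{0.99}-4$ non-neighbors in $K_H$, and it forms a good pair for $v$ with each of them. So $\out(v)=O(d^{0.9})$ unless $v$ is sparse. By~\eqref{atyp}, a needy cluster has $\partial(H)+b(H)=O(d^{1.9})$.

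Let $P$ be the union of the needy clusters. A vertex of $U\setminus P$ is \emph{heavy} if it has at least $d^{0.95}$ neighbors in $P$, and \emph{light} otherwise. A \emph{candidate} is a light vertex with at least $d^{0.9}/2$ disjoint good pairs of light vertices; fix such pairs.

\begin{lemma}\label{order}
The light vertices can be listed so that each has at least $d^{0.9}/4$ \emph{supporters}, that is, neighbors in $U$ that are not light, or are candidates, or come earlier in the list.
\end{lemma}
\begin{proof}
Take a maximal partial list. Call a vertex of $U$ \emph{fine} if it is not light, is a candidate, or is listed. A light vertex with $d^{0.9}/4$ fine neighbors is listed. A sparse light vertex that is not a candidate has $d^{0.9}/2$ neighbors that are not light, so all sparse vertices are fine. Therefore all vertices of every $K_H$ are fine. Each core meets a core of our family, and so agrees with it up to $o(d)$ vertices. By Lemma~\ref{core}, each vertex that is not sparse has $d/2$ neighbors in some $K_H$, and is fine. So all vertices are fine, and all light vertices are listed.
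\end{proof}

Make the following choices independently. Each needy cluster $H$ performs $\lceil\log^2d\rceil$ \emph{trials}. A trial picks a useful vertex $v$ with probability $\out(v)/W_H$, picks $\min\{2,\out(v)\}$ of its edges to $U\setminus H$ uniformly, and \emph{marks} their other ends. Each vertex of $P$ is \emph{reserved} with probability $1/2$. Each candidate is \emph{activated} with probability $d^{-0.8}$. We want the following properties.
\begin{enumerate}
\item[(R1)] Every vertex is marked at most $\log^4d$ times, and has at most $2d^{0.2}$ activated neighbors and at most $d^{0.955}$ marked light neighbors.
\item[(R2)] Every needy cluster has at most $d^{0.995}$ marked vertices, and two of its trials pick distinct unmarked vertices.
\item[(R3)] Every heavy vertex has at least $d^{0.95}/3$ unreserved neighbors in $P$.
\item[(R4)] If $H$ is needy and $y\in U\setminus H$ has a neighbor in $H$, then at least $d^{0.98}$ vertices of $K_H$ are \emph{eligible for $y$}. This means that they are typical, reserved and unmarked, have at most $d^{0.92}$ edges to $G-H$, and are adjacent neither to $y$ nor to a vertex forming a special pair with $y$.
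\item[(R5)] Every light vertex has at least $d^{0.09}$ supporters, each of which is heavy, or an unreserved vertex of $P$, or an unmarked light vertex that is activated or earlier in the list.
\item[(R6)] Every candidate has at least $d^{0.9}/4$ fixed good pairs with no marked vertex.
\end{enumerate}
By Lemma~\ref{useful}, a trial picks a given edge with probability $O(1/d)$. So the expected number of marks is $O(\log^2d)$ at any vertex, $O(d^{-0.05}\log^2d)$ at a light vertex, and $O(d^{-0.01}\log^2d)$ at a vertex of $P$. In (R4), at least $d^{0.99}/2$ vertices meet the nonrandom conditions. Chernoff bounds now show that each requirement, at each vertex or cluster, fails with probability $\exp(-\Omega(\log^2d))$.

For the second part of (R2), note that the marks in $H$ come from other clusters. Each of their trials marks vertices whose values $\out(v)$ total $O(d^{-0.01})W_H$. So, up to the same failure probability, the marked useful vertices carry at most $W_H/4$. Given this, each trial of $H$ picks an unmarked vertex other than a given one with probability at least $1/2$.

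Each bad event depends on $d^{O(1)}$ others. By the Lov\'asz Local Lemma (see~\cite{MR}), we can fix an outcome satisfying (R1)--(R6).

Next, each unmarked light vertex picks $i\in[\lceil d^{0.3}\rceil]$ uniformly and becomes a \emph{helper} of its $i$th activated neighbor, if there is one. So it is a helper with probability at most $2d^{-0.1}$. An activated vertex has in expectation $\Omega(d^{0.3})$ fixed good pairs consisting of its own helpers. By Chernoff bounds and the Local Lemma again, we can ensure that:
\begin{itemize}
\item every vertex has at most $3d^{0.9}$ neighbors that are helpers;
\item every activated vertex has $C+1$ disjoint good pairs of its own helpers;
\item every light vertex has $C+1$ supporters as in (R5) that are not helpers.
\end{itemize}

\subsection{The coloring}

In each needy cluster, keep two trials as in (R2). Call their vertices the \emph{seeds} $v_1,v_2$, where $\out(v_1)\ge\out(v_2)$, and call their edges \emph{kept}. A \emph{source} is the special pair of a needy cluster, or a marked vertex in no such pair. A special pair will be colored according to a fixed bijection between the colors of its vertices. If both are adjacent to the seed $v_1$ of their cluster, we take the bijection that makes them block the same color there. Thus the coloring of any source is determined by one color.

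For each kept edge, choose a \emph{partner} in the cluster of its seed that is eligible for its marked end. By (R1) and (R4), we can do this greedily so that the partners are distinct and are not seeds, and so that partners of the same source in different clusters are nonadjacent.

\begin{lemma}\label{partner}
Suppose that a source and its partners are uncolored, and that each partner has at most $z$ unavailable colors in $[d]$. For all but $O(z\log^4d)$ colors of the source, some of its partners can be colored so that each seed gains at least its number of kept edges to the source. This gain uses only edges to the source and its partners.
\end{lemma}
\begin{proof}
Treat each cluster separately. Suppose that $i$ partners in it have been colored, and that a seed $v$ still lacks some gain. Then the kept edges from $v$ to the source and the edges from $v$ to these partners block at least $i+1$ distinct colors of $[d]$. An unused partner has no edge to the source and, all partners being typical, only $i$ edges to the colored partners. So it can repeat one of these colors without conflict with them. This raises the gain, so the partners suffice. Every color considered for a partner is the image of the color of the source under one of $O(1)$ fixed bijections. Exclude the colors of the source for which one of these images is unavailable.
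\end{proof}

We now color $U$ from the lists $L_U$. Whenever we color a source, we apply Lemma~\ref{partner} at once.
\begin{enumerate}
\item Color the marked light vertices. Then color the chosen good pairs, so that each gives a gain to its activated vertex. A light vertex loses $O(d^{0.955})\le d^{0.96}$ colors during this step, and $z=O(d^{0.92})$.
\item Color the remaining light vertices that are not activated, in the reverse order of Lemma~\ref{order}. Each has $C+1$ uncolored supporters at its turn.
\item Color the remaining activated vertices. Each has gain at least $C+1$.
\item Color the heavy vertices. By (R3), each has at least $d^{0.95}/3-C$ available colors, and still $z=O(d^{0.92})$.
\item Color the sources in $P$. By (R2), each has $d-o(d)$ available colors, and $z=O(d^{0.995})$.
\end{enumerate}
In each needy cluster, $v_2$ now has gain at least $1$. The seed $v_1$ has gain at least $2$, either from two kept edges or from one kept edge and the special pair. Observation~\ref{finish} completes a coloring of $G$. This contradiction proves Theorem~\ref{strong}. \qed

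\section{Constructions}\label{sec:con}

Here $d=k-1\ge3$ is arbitrary. We remove parallel edges with the gadget that underlies the Haj\'os and Ore constructions (see~\cite{KY}). It is a $K_{d-1}$ completely joined to two \emph{terminals}.

Let $F$ be a multigraph with positive integer weights satisfying $\|v,w\|\le s(v)s(w)$. To form an \emph{expansion} of $F$, replace each $v$ by $s(v)$ copies, join consecutive copies by gadgets, and distribute the edges of $F$ among the copies so that the result is simple. In both constructions below we can and do give every copy an edge of $F$. Each gadget adds $d$ vertices, counting one copy, and adds $d-2$ to the sum of $\deg(v)-d$ over all vertices.

\begin{lemma}\label{expand}
If $F$ is not DP $d$-colorable, neither is its expansion. Let $X\subseteq V(F)$ induce a connected multigraph, with all its vertices of degree $d$ in $F$, and let $X'$ consist of their copies and gadgets. If an edge meeting $X'$ is deleted, then for all matchings every coloring of the vertices outside $X'$ extends to $X'$.
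\end{lemma}
\begin{proof}
With identity matchings, a gadget forces its terminals to have the same color. This proves the first statement.

For the second, we may assume that all matchings are perfect. In each intact gadget, require the terminals to block the same color at one inner vertex. All gadgets, including a damaged one, can then be colored last. The requirements merge the copies into $F[X]$, with an edge at $X$ deleted or with one vertex split into two of smaller degree. All degrees are at most $d$, and every component has a vertex of degree less than $d$. Color greedily toward these vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $F$ have $d/p+1$ vertices, every two joined by $p$ edges. Split $[d]$ into $d/p$ sets of size $p$, and forbid two vertices from using the same set. This shows that $F$ is not DP $d$-colorable, as noted in~\cite{BKP}. Put $r=\lfloor\sqrt p\rfloor$, and expand $F$ with all weights $r+1$. By Lemma~\ref{expand} with $X=V(F)$, the expansion is DP $k$-critical. It is $d$-colorable because $d/p+1\le d$. Its average degree is
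$$d+\frac{r(d-2)}{rd+1}=k-\frac{2+1/r}{d+1/r}\le k-\frac{c_k}k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Put $a=\lceil d/2\rceil=\lfloor k/2\rfloor$. Take a cycle $zx_1\dots x_{2j}z$ with multiplicities $a,d-a,a,\dots,d-a,a$, and a set $S$ of $a$ colors. Let the edges in odd positions forbid both ends from using $S$, and let the others forbid both ends from using $[d]\setminus S$. If $z$ uses $S$, then so do $x_2,x_4,\dots,x_{2j}$, which is impossible. Hence two such cycles sharing $z$, with sets $S$ that together cover $[d]$, form a multigraph that is not DP $d$-colorable.

Give $z$ weight $1$ and its neighbors weight $a$. Give the other vertices the weights $\lfloor(r+2)/2\rfloor$ and $\lceil(r+2)/2\rceil$ alternately; their product is at least $a$. Take a DP $k$-critical subgraph of the expansion. By Lemma~\ref{expand}, it consists of one or both of the expanded cycles. Apart from a bounded number of exceptions, each pair $x_{2i-1},x_{2i}$ contributes $r$ gadgets. So as $j\to\infty$, the order tends to infinity and the average degree tends to $d+\frac{r(d-2)}{rd+2}$.
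\end{proof}

\section{Bound for list coloring}\label{sec:list}

\begin{thm}
As $k\to\infty$, $g_\ell(k)\ge1-(c_k+o(1))/k$.
\end{thm}
\begin{proof}
Let $G$ be list $k$-critical, with lists of size $d$ from which it cannot be colored. By Theorem~\ref{KY}, we may assume that $\chi(G)\le d$. Take a maximal, possibly empty, set $R$ with $\|R\|\ge\mu|R|$, and suppose that $R\ne V(G)$. Color $G[R]$. Rename each remaining list as a subset of $[d]$, and complete the matchings arbitrarily. This gives an uncolorable instance on $G-R$ with unit weights. By Theorem~\ref{strong}, it has a set $A$ of negative potential. Then $\|A\|+\|A,R\|>\mu|A|$, contrary to the choice of $R$. So $G$ has average degree at least $2\mu$.
\end{proof}

{\bf Concluding remarks.} The exact value of $\gDP(k)$ remains open for $k\ge5$. When $k-1$ has a small prime factor, Corollary~\ref{cor} leaves the coefficient of $1/k$ between $2$ and $c_k$. The graphs of Theorem~\ref{main}(b) have $O(k^2)$ vertices, so they do not decide this question. We expect that Theorem~\ref{upper} is sharp for large $k$, in which case the coefficient is always $2$.

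\end{document}
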